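\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Laugesen--Siudeja inequality for two Neumann eigenvalues]{A Proof of the Laugesen--Siudeja Inequality for the First Two Neumann Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the disk uniquely maximizes $(\mu_1+\mu_2)A^3/I$ among bounded Lipschitz domains in the plane. Here $\mu_1,\mu_2$ are the first two positive Neumann eigenvalues, $A$ is the area, and $I$ is the moment of inertia. This settles the first open case of a conjecture of Laugesen and Siudeja \cite{LS11}, without its convexity hypothesis. The result follows from a sharp majorization inequality that holds in every dimension. We also prove the next case of the conjecture for centrally symmetric domains.
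\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Throughout, a domain is a bounded connected open set $\Omega\subset\R^d$, $d\ge2$, with Lipschitz boundary. We list its Neumann--Laplacian eigenvalues with multiplicity as $0=\mu_0<\mu_1\le\mu_2\le\cdots$. If $\bar x$ is the centroid of $\Omega$, its inertia matrix is
\[
 M(\Omega)=\int_\Omega(x-\bar x)(x-\bar x)^{T}\,dx .
\]
The eigenvalues of this matrix are denoted by $I_1\le\dots\le I_d$, and their sum $I$ is the moment of inertia. We write $B$ for the unit ball, $\omega$ for its volume, and $\beta=\mu_1(B)$. In the plane we write $A=|\Omega|$, and there $\beta=(j'_{1,1})^2\approx3.390$.

Szeg\H{o} \cite{Szego} showed in 1954 that the disk maximizes $\mu_1A$ among simply connected plane domains. Two years later Weinberger \cite{Weinberger} extended this to all domains and all dimensions. The corresponding statement for $\mu_1+\mu_2$ is false: a $2\times1$ rectangle has $(\mu_1+\mu_2)A=5\pi^2/2\approx24.7$, while the disk gives $2\pi\beta\approx21.3$. A sharp bound for sums must therefore take elongation into account.

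P\'olya \cite{Polya} used the normalization $A^3/I$ for this purpose in the case of the first Dirichlet eigenvalue. Laugesen and Siudeja \cite{LS11} carried it over to sums. For every $k\ge1$ they proved that
\begin{equation}\label{functional}
 (\mu_1+\dots+\mu_k)\frac{A^3}{I}
\end{equation}
is largest for the equilateral triangle among triangles, for the square among parallelograms, and for the disk among ellipses. They conjectured that the disk maximizes \eqref{functional} among all convex plane domains, for each $k$ \cite[Conjecture 4.2]{LS11}. Their companion conjecture on the first Dirichlet eigenvalue was recently resolved by Ji \cite{Ji}.

The case $k=1$ follows from the Szeg\H{o}--Weinberger theorem, because $I\ge A^2/2\pi$. For $k=2$, linear test functions and the classical inequality $\det M(\Omega)\ge A^4/16\pi^2$ bound \eqref{functional} by $16\pi^2$, whereas the conjectured constant is $4\pi^2\beta\approx13.56\pi^2$. Ashbaugh and Benguria \cite{AB} obtained a sharp bound on $\mu_2$ for domains with fourfold rotational symmetry, which covers the case $k=2$ for those domains. We are not aware of an earlier proof for general convex domains.

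Our main result gives the sharp constant with no assumption of convexity or symmetry.

\begin{theorem}\label{primary}
Every plane domain satisfies
\begin{equation}\label{planar}
 (\mu_1+\mu_2)\frac{A^3}{I}\le4\pi^2\beta
 \qquad\text{and}\qquad
 \mu_2\,\frac{A^3}{I_2}\le4\pi^2\beta .
\end{equation}
In each inequality, equality holds exactly for disks.
\end{theorem}

The first inequality is the case $k=2$ of the conjecture, which is $n=3$ in the numbering of \cite{LS11}. We deduce both inequalities from a statement in $\R^d$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{theorem}\label{general}
For every domain $\Omega\subset\R^d$ there is an ellipsoid $E$, with semi-axes $a_1\le\dots\le a_d$, such that $|E|=|\Omega|$, $M(E)\le M(\Omega)$, and
\begin{equation}\label{major}
 \sum_{i=1}^m\mu_{d+1-i}\le\beta\sum_{i=1}^m\frac1{a_i^2},\qquad m=1,\dots,d .
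\end{equation}
Consequently,
\begin{equation}\label{majorI}
 \sum_{i=1}^m\mu_{d+1-i}\le
 \frac{\beta\omega^2(d+2)^{d-1}}{|\Omega|^{d+1}}\sum_{i=1}^m\prod_{j\ne i}I_j,
 \qquad m=1,\dots,d .
\end{equation}
For each $m$, equality holds in \eqref{majorI} exactly for balls.
\end{theorem}

Under a symmetry assumption, the method reaches one eigenvalue further. Let $\gamma=(j'_{2,1})^2\approx9.328$, which is $\mu_3$ of the unit disk.

\begin{theorem}\label{symmetric}
Every centrally symmetric plane domain satisfies
\[
 (\mu_1+\mu_2+\mu_3)\frac{A^3}{I}\le2\pi^2(2\beta+\gamma),
\]
with equality exactly for disks.
\end{theorem}

We do not prove the whole conjecture: our results leave aside $k\ge4$, as well as $k=3$ for domains without central symmetry.

\section{Proof Outline}\label{outline}

All of our statements respect scaling, so we assume $|\Omega|=\omega$. We pass to affine coordinates
\[
 y=T(x-x_0),\qquad U=T(\Omega-x_0),
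\]
where $T$ is symmetric and positive definite with $\det T=1$. We write $r=|y|$ and $\theta=y/r$. Whenever a unit vector $e$ has been fixed, we put $t=\theta\cdot e$.

The test functions are those of Weinberger \cite{Weinberger}, transplanted from $U$ to $\Omega$ as in \cite{Polya,LS11}. In \cite{LS11} the domain $U$ is rotationally symmetric. This keeps the test functions orthogonal and makes $M(U)$ a multiple of the identity. Our domain has no symmetry. Instead, we choose $x_0$ and $T$ so that the test functions have mean zero, are orthogonal, and have equal norms. We then show that this single choice gives two matrix inequalities: the test functions have no more energy than on the ball in any direction, and $U$ has no less inertia than the ball in any direction. The ellipsoid of Theorem \ref{general} is $E=T^{-1}B$.

Both matrix inequalities come from the comparison used by Weinberger. Let $N=U\mathbin{\triangle}B$ be the symmetric difference. If $h\ge0$ in $B$ and $h\le0$ outside $B$, then
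\begin{equation}\label{compare}
 \int_Bh-\int_Uh=\int_N|h|\ge0 .
\end{equation}
Our integrands depend on $t$ as well as $r$, and at first they do not have this sign pattern. We obtain it by adding terms whose integrals vanish because of the choice of $x_0$ and $T$.

Section \ref{bounds} establishes these bounds, and Section \ref{cases} applies them to each theorem.

\section{Variational Bounds}\label{bounds}

\subsection{Test Functions}

The eigenfunctions of $B$ belonging to $\beta$ are the functions $g(r)\,\theta\cdot v$ with $v\in\R^d\setminus\{0\}$. Here $g$ is a multiple of $r^{1-d/2}J_{d/2}(\sqrt\beta\,r)$, and it satisfies
\[
 g''+\frac{d-1}{r}g'+\Big(\beta-\frac{d-1}{r^2}\Big)g=0,\qquad g(0)=g'(1)=0 .
\]
We normalize by $g(1)=1$. Then $g'>0$ on $[0,1)$; see \cite{Weinberger}. The equation can be rewritten as $(r^{d+1}(g/r)')'=-\beta r^dg$, so $g/r$ is strictly decreasing. Also, $\beta\int_Bg^2=\int_B\big(g'^2+(d-1)g^2/r^2\big)$. It follows that
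\begin{equation}\label{profile}
 r<g(r)<1\quad\text{for }0<r<1,\qquad\text{and}\qquad\beta>d-1 .
\end{equation}

Set $g=1$ for $r\ge1$, and define the Lipschitz map $F(y)=g(r)\theta$. Its derivative is the symmetric matrix
\begin{equation}\label{DF}
 DF=g'\,\theta\theta^T+\frac gr\,(\Id-\theta\theta^T),
 \qquad\text{so that}\qquad
 |DF\,e|^2=t^2g'^2+(1-t^2)\frac{g^2}{r^2}.
\end{equation}

\subsection{Choice of the Affine Map}

Conditions of the following type also define the M-estimators of location and scatter in statistics \cite{Maronna}. We prove the version that we need.

\begin{lemma}\label{position}
Let $w\colon[0,\infty)\to[0,1]$ be continuous, with $w(0)=0$ and $w=1$ on $[1,\infty)$. Then $x_0$ and $T$ can be chosen so that
\begin{equation}\label{balance}
 \int_Ug(r)\,\theta\,dy=0,\qquad
 \int_Uw(r)\Big(\theta\theta^T-\frac1d\Id\Big)dy=0 .
\end{equation}
If $\Omega=-\Omega$, we may take $x_0=0$.
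\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $\overline\Omega$, and let $D$ be its diameter. Let $\mathcal S$ be the space of symmetric matrices of trace zero, with the Hilbert--Schmidt norm. For $(x_0,S)\in K\times\mathcal S$, take $T=\exp S$ and define
\[
 p(x_0,S)=\frac{\int_\Omega x\,(g(r)/r)\,dx}{\int_\Omega(g(r)/r)\,dx}\in K,
 \qquad
 Z(x_0,S)=\int_\Omega w(r)\Big(\theta\theta^T-\frac1d\Id\Big)dx\in\mathcal S .
\]
Both maps are continuous.

We claim that $\tr(SZ)=\int_\Omega w\,\theta\cdot S\theta\,dx$ is positive for large $|S|$, uniformly in $x_0\in K$. Let $s_1\ge\dots\ge s_d$ be the eigenvalues of $S$, with orthonormal eigenvectors $e_1,\dots,e_d$. Since $s_d\ge-(d-1)s_1$, we have $s_1\to\infty$ as $|S|\to\infty$. Fix $\delta>0$ so small that every slab of width $2\delta$ meets $\Omega$ in a set of volume at most $\omega/(2d)$.

Suppose that $x\in\Omega$ and $|(x-x_0)\cdot e_1|\ge\delta$. Then $r\ge\delta\exp s_1$, so $w(r)=1$ once $s_1$ is large. Moreover,
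\[
 (\theta\cdot e_i)^2\le\frac{D^2}{\delta^2}\exp\big(-2(s_1-s_i)\big).
\]
As $u\exp(-2u)\le1$ for $u\ge0$, we get
\[
 \theta\cdot S\theta=s_1-\sum_i(s_1-s_i)(\theta\cdot e_i)^2\ge s_1-\frac{dD^2}{\delta^2}.
\]
At the other points of $\Omega$ we have $w\,\theta\cdot S\theta\ge-(d-1)s_1$. Hence, for large $s_1$,
\[
 \frac{\tr(SZ)}{\omega}\ge\Big(1-\frac1{2d}\Big)\Big(s_1-\frac{dD^2}{\delta^2}\Big)-\frac{d-1}{2d}s_1
 \ge\frac{s_1}2-\frac{dD^2}{\delta^2}>0 ,
\]
as claimed.

Choose $L$ so that $\tr(SZ)>0$ whenever $|S|=L$. Let $\Pi$ be the nearest point projection of $\mathcal S$ onto the ball $\mathcal S_L=\{|S|\le L\}$. By Brouwer's theorem, the map $(x_0,S)\mapsto(p,\Pi(S-Z))$ has a fixed point in $K\times\mathcal S_L$. Multiplying the equation $p-x_0=0$ by $T$ gives the first condition in \eqref{balance}. If $Z\ne0$, the equation $S=\Pi(S-Z)$ forces $|S|=L$ and $Z=-\tau S$ with $\tau>0$, contrary to the choice of $L$. Thus $Z=0$, which is the second condition.

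If $\Omega=-\Omega$, we fix $x_0=0$ and apply Brouwer's theorem in $S$ alone. The first condition then holds because its integrand is odd.
\end{proof}

For the rest of this section, $x_0$ and $T$ are given by Lemma \ref{position} with $w=g^2$. Thus, for every unit vector $e$,
\begin{equation}\label{gram}
 \int_Ugt=0,\qquad\int_Ug^2t^2=b,\qquad\text{where}\quad b=\frac1d\int_Ug^2 .
\end{equation}

\subsection{Energy Bound}

\begin{lemma}\label{energy}
We have $\int_U(DF)^2\le\beta b\,\Id$. If $|N|>0$, the inequality is strict in every direction.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and let
\[
 h=|DF\,e|^2-\frac\beta dg^2+g^2\Big(t^2-\frac1d\Big)+\frac{\beta+1}d-1 .
\]
By \eqref{DF}, this can be rearranged as
\[
 h=t^2g'^2+(1-t^2)\Big(\frac{g^2}{r^2}-1\Big)+\Big(\frac{\beta+1}d-t^2\Big)(1-g^2).
\]
It follows from \eqref{profile} that $h>0$ for $0<r<1$. For $r\ge1$ we have $h=(1-t^2)(r^{-2}-1)\le0$. So \eqref{compare} applies.

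The term $g^2(t^2-1/d)$ has integral zero over $B$ by symmetry, and over $U$ by \eqref{gram}. The constant term has the same integral over both sets. Finally, $DF\,e=\nabla(F\cdot e)$ and $F\cdot e$ is an eigenfunction on $B$, so
\[
 \int_B|DF\,e|^2=\beta\int_Bg^2t^2=\frac\beta d\int_Bg^2 .
\]
Therefore \eqref{compare} becomes
\[
 \beta b-\int_U|DF\,e|^2=\int_N|h|\ge0 .
\]
If $|N|>0$, then $|B\setminus U|>0$ because $|U|=|B|$, and the last integral is positive.
\end{proof}

\subsection{Inertia Bound}

The centroid of $U$ need not be the origin. Most of the next proof is spent controlling the resulting loss.

\begin{lemma}\label{inertia}
We have $M(U)\ge M(B)=\dfrac{\omega}{d+2}\Id$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and let $c=\omega^{-1}\int_Urt$, so that
\begin{equation}\label{variance}
 e\cdot M(U)e=\int_Ur^2t^2-\omega c^2 .
\end{equation}
Replacing $e$ by $-e$ if necessary, we assume $c\ge0$.

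Applying \eqref{compare} to $1-g^2$ gives $\int_Ug^2\ge\int_Bg^2$. Hence
\begin{equation}\label{blower}
 b\ge\int_Bg^2t^2\ge\int_Br^2t^2=\frac\omega{d+2}.
\end{equation}
Next we apply \eqref{compare} to $(g^2-r^2)t^2$. Together with \eqref{gram} and the first inequality in \eqref{blower}, it gives
\begin{equation}\label{gain}
 \int_Ur^2t^2-\int_Br^2t^2\ge X,\qquad\text{where}\quad X=\int_N|r^2-g^2|\,t^2 .
\end{equation}
By \eqref{variance} and \eqref{gain}, it is enough to prove that $\omega c^2\le X$.

Since $\int_Ugt=0$ and $\int_B(r-g)t=0$, we have
\[
 \omega c=\int_U(r-g)t-\int_B(r-g)t=\int_N|r-g|\,t\le\int_{N\cap\{t>0\}}|r-g|\,t .
\]
The Cauchy--Schwarz inequality now yields
\[
 \omega^2c^2\le WX,\qquad\text{where}\quad W=\int_{N\cap\{t>0\}}\frac{|r-g|}{r+g}.
\]
We show that $W\le\omega$ by treating the parts of $N$ outside and inside $B$ separately.

Outside $B$ the integrand is at most $1$, so this part contributes at most $|U\cap\{t>0\}|$. Using $g|t|\le1$ and $\int_Ugt=0$, we find
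\[
 b\le\int_Ug|t|=2\int_{U\cap\{t<0\}}g|t|\le2\,|U\cap\{t<0\}| .
\]
By \eqref{blower}, the contribution from outside $B$ is therefore at most $\omega-\frac{\omega}{2(d+2)}$.

Inside $B$, \eqref{profile} gives
\[
 \frac{g-r}{g+r}\le\frac{1-r}{1+r}\le(1-r)\Big(1-\frac r2\Big).
\]
The mean values of $r$ and $r^2$ over a half ball are $d/(d+1)$ and $d/(d+2)$. As $d\ge2$, the contribution from inside $B$ is at most
\[
 \frac\omega2\cdot\frac{d+4}{2(d+1)(d+2)}\le\frac{\omega}{2(d+2)} .
\]
Adding the two contributions gives $W\le\omega$, and the lemma follows.
\end{proof}

\section{Proofs in Each Case}\label{cases}

\subsection{Domains in $\R^d$}\label{anyd}

We first prove the inequalities of Theorem \ref{general}. Take $x_0$ and $T$ as in \eqref{gram}, and let $E=T^{-1}B$. Then $|E|=|\Omega|$, and the eigenvalues of $T^2$ are $a_1^{-2}\ge\dots\ge a_d^{-2}$. By Lemma \ref{inertia},
\begin{equation}\label{MEM}
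 M(\Omega)=T^{-1}M(U)T^{-1}\ge T^{-1}M(B)T^{-1}=M(E).
\end{equation}

For $v\in\R^d$, let $f_v(x)=v\cdot F(T(x-x_0))$. Since $\det T=1$, \eqref{gram} shows that
\[
 \int_\Omega f_v=0,\qquad\int_\Omega f_v^2=b|v|^2,\qquad
 \int_\Omega|\nabla f_v|^2=b\,v\cdot Rv,
\]
where
\[
 R=\frac1b\int_UDF\,T^2\,DF\,dy .
\]
Let $\rho_1\le\dots\le\rho_d$ be the eigenvalues of $R$. The min-max principle gives $\mu_i\le\rho_i$ for $i=1,\dots,d$.

Fix $m$, and let $P$ be the orthogonal projection onto the span of $m$ orthonormal eigenvectors of $R$ belonging to $\rho_{d+1-m},\dots,\rho_d$. Then
\[
 \sum_{i=1}^m\rho_{d+1-i}=\tr(PR)=\tr(T^2Y),\qquad\text{where}\quad
 Y=\frac1b\int_UDF\,P\,DF\,dy .
\]
We use Lemma \ref{energy} twice. Since $0\le P\le\Id$, it gives $0\le Y\le\beta\,\Id$. It also gives
\[
 \tr Y=\frac1b\tr\Big(P\int_U(DF)^2\Big)\le m\beta,
\]
with strict inequality if $|N|>0$. In an orthonormal eigenbasis of $T^2$ we have $0\le Y_{ii}\le\beta$, and so
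\begin{align}\label{tracebound}
\begin{split}
 \tr(T^2Y)&=\sum_{i=1}^d(a_i^{-2}-a_m^{-2})Y_{ii}+a_m^{-2}\tr Y\\
 &\le\beta\sum_{i=1}^ma_i^{-2}-a_m^{-2}(m\beta-\tr Y)\le\beta\sum_{i=1}^ma_i^{-2}.
\end{split}
\end{align}
This proves \eqref{major}.

The eigenvalues of $M(E)$ are $|\Omega|a_j^2/(d+2)$. Thus \eqref{MEM} implies $a_j^2\le(d+2)I_j/|\Omega|$ for each $j$. Since $a_1\cdots a_d=|\Omega|/\omega$, we obtain
\[
 \frac1{a_i^2}=\frac{\omega^2}{|\Omega|^2}\prod_{j\ne i}a_j^2
 \le\frac{\omega^2(d+2)^{d-1}}{|\Omega|^{d+1}}\prod_{j\ne i}I_j ,
\]
and \eqref{majorI} follows.

\subsection{Equality}\label{equality}

The unit ball has $\mu_1=\dots=\mu_d=\beta$ and $I_j=\omega/(d+2)$, so it gives equality in \eqref{majorI}. Conversely, suppose that equality holds for some $m$. Then equality holds in \eqref{tracebound}, which forces $|N|=0$. A Lipschitz domain is the interior of its closure, so $U=B$.

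We must also have $\mu_d=\rho_d$. Choose $v\ne0$ so that $f_v$ is orthogonal to the eigenfunctions of $\mu_1,\dots,\mu_{d-1}$ in an orthonormal eigenbasis. Its Rayleigh quotient lies between $\mu_d$ and $\rho_d$, so $f_v$ is an eigenfunction.

It remains to show that if $U=B$ and some $f_v$ is a Neumann eigenfunction, then $T=\Id$. At the boundary point $x_0+T^{-1}\theta$, the normal is parallel to $T\theta$, and \eqref{DF} gives $\nabla f_v=T(\Id-\theta\theta^T)v$. The boundary condition therefore reads
\[
 \theta\cdot T^2v=(\theta\cdot T^2\theta)(\theta\cdot v)\qquad\text{for all }|\theta|=1 .
\]
Taking $\theta\perp v$ shows that $T^2v=\tau v$ for some $\tau$. Then $\theta\cdot T^2\theta=\tau$ whenever $\theta\cdot v\ne0$, and by continuity $T^2=\tau\Id$. Since $\det T=1$, we conclude that $T=\Id$ and that $\Omega$ is a ball. Theorem \ref{general} is proved.

\subsection{Plane Domains}

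For $d=2$, the factor in front of the sum in \eqref{majorI} is $4\pi^2\beta/A^3$. The sum equals $I_2$ when $m=1$, and $I_1+I_2=I$ when $m=2$. These are the two inequalities in \eqref{planar}, so Theorem \ref{primary} is proved.

\subsection{Centrally Symmetric Plane Domains}

We now prove Theorem \ref{symmetric}. Let $\Omega=-\Omega$ and $A=\pi$. We use two odd test functions and one even test function, with a separate linear map for each parity.

For the odd functions, take $x_0=0$ in Section \ref{anyd}, and let $f_1,f_2$ be the functions $f_v$ for the two coordinate vectors. They are odd and orthogonal. In the plane, $\det T=1$ implies $\tr T^2=\tr T^{-2}$, so \eqref{MEM} gives $I\ge\frac\pi4\tr T^2$. By \eqref{tracebound} with $m=2$, the Rayleigh quotients of $f_1$ and $f_2$ add up to
\begin{equation}\label{odd}
 \tr R\le\beta\tr T^2\le\frac{4\beta I}\pi .
\end{equation}

For the even function, let $q(r)=J_2(\sqrt\gamma\,r)/J_2(\sqrt\gamma)$ for $r\le1$, and $q=1$ for $r\ge1$. This function increases on $[0,1]$, since $\sqrt\gamma$ is the first positive zero of $J_2'$. Bessel's equation gives $(r^5(q/r^2)')'=-\gamma r^3q$ on $(0,1)$, so $q/r^2$ decreases. Thus $r^2\le q\le1$ on $[0,1]$.

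Apply Lemma \ref{position} with $w=q$ and $x_0=0$. Call the resulting matrix $\widetilde T$, and put $\widetilde U=\widetilde T\Omega$. From here on $y=\widetilde Tx$ and $\theta=(\cos\varphi,\sin\varphi)$. For every unit vector $e$,
\begin{equation}\label{qbalance}
 \int_{\widetilde U}q\,\Big(t^2-\frac12\Big)=0 .
\end{equation}
Hence the even functions $\psi_1=q\cos2\varphi$ and $\psi_2=q\sin2\varphi$ have mean zero.

To estimate their energy, consider
\[
 h=t^2q'^2+4(1-t^2)\frac{q^2}{r^2}-\frac\gamma2q^2+4q\Big(t^2-\frac12\Big)+\frac\gamma2-2 .
\]
For $r\ge1$ we have $h=4(1-t^2)(r^{-2}-1)\le0$. For $r<1$, $h$ is affine in $t^2$, so it suffices to check its sign at $t^2=0$ and $t^2=1$. Using $q^2/r^2\ge q^2$ and $\gamma>8$, we find
\begin{align*}
 h|_{t^2=0}&\ge(1-q)\Big(\frac\gamma2(1+q)-4q-2\Big)\ge0,\\
 h|_{t^2=1}&\ge(1-q)\Big(\frac\gamma2(1+q)-2\Big)\ge0 .
\end{align*}
The first three terms of $h$ together have integral zero over $B$, because $\int_B(q'^2+4q^2/r^2)=\gamma\int_Bq^2$. So \eqref{compare} and \eqref{qbalance} give
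\begin{equation}\label{qenergy}
 \int_{\widetilde U}\Big(t^2q'^2+4(1-t^2)\frac{q^2}{r^2}\Big)\le\frac\gamma2\int_{\widetilde U}q^2 .
\end{equation}
With $\theta^\perp=(-\sin\varphi,\cos\varphi)$, we have
\[
 |\nabla_x\psi_1|^2+|\nabla_x\psi_2|^2=q'^2|\widetilde T\theta|^2+\frac{4q^2}{r^2}|\widetilde T\theta^\perp|^2,
 \qquad\psi_1^2+\psi_2^2=q^2 .
\]
We apply \eqref{qenergy} to each of two orthonormal eigenvectors $e$ of $\widetilde T^2$, multiply by the corresponding eigenvalue, and add. This shows that one of $\psi_1,\psi_2$, which we call $\psi$, has Rayleigh quotient at most $\frac\gamma2\tr\widetilde T^2$ on $\Omega$.

The centroid of $\widetilde U$ is the origin. Applying \eqref{compare} to $(q-r^2)t^2$ and to $1-q$, and using \eqref{qbalance}, we get
\[
 \int_{\widetilde U}r^2t^2-\int_Br^2t^2\ge\frac12\Big(\int_{\widetilde U}q-\int_Bq\Big)\ge0 .
\]
Thus $M(\widetilde U)\ge M(B)$, and as before $I\ge\frac\pi4\tr\widetilde T^2$. The Rayleigh quotient of $\psi$ is therefore at most $2\gamma I/\pi$.

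The functions $1,f_1,f_2,\psi$ are pairwise orthogonal in $L^2(\Omega)$. The Rayleigh--Poincar\'e principle bounds $\mu_0+\dots+\mu_3$ by the sum of their Rayleigh quotients. With \eqref{odd}, this gives
\[
 \mu_1+\mu_2+\mu_3\le\frac{(4\beta+2\gamma)I}{\pi},
\]
which is the desired inequality since $A=\pi$.

The disk gives equality. Conversely, equality in the theorem forces equality in \eqref{odd}, so $U=B$. It also forces equality in the Rayleigh--Poincar\'e principle, so the span of $1,f_1,f_2,\psi$ is invariant under the Neumann Laplacian. The same is then true of its odd part, which is the span of $f_1$ and $f_2$. Hence some $f_v$ is an eigenfunction, and Section \ref{equality} shows that $\Omega$ is a disk. This finishes the proof of Theorem \ref{symmetric}.

\end{document}
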